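\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ly}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Asymptotic enumeration of necklaces according to the number of Burrows--Wheeler runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic formula for the number of necklaces of length $n$ over $k$ letters whose Burrows--Wheeler transform has exactly $r$ runs, when $r$ grows linearly with $n$. Among all words with $r$ runs, the proportion that are transforms is asymptotically $C/n$, where $C$ is an explicit product over Lyndon words. The case $r=n$ determines the asymptotic number of completely unclustered transforms for every $k\ge3$. We also obtain a local limit theorem, with sharp large deviations, for the number of runs in the transform of a random word.
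\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform~\cite{BW} sorts the rotations of a word and records their last letters. It is useful in compression because its output often has few runs of equal letters. It is also a special case of a bijection of Gessel and Reutenauer~\cite{GR,CDP}: the transforms of primitive necklaces are the words whose standard permutation is a single cycle.

Words with a given number of runs are easy to count, and so are words whose standard permutation is a cycle. Imposing both conditions is much harder. Mantaci, Restivo, Rosone, Sciortino and Versari~\cite{MRRSV} studied how many runs a transform can have. Transforms in which every run has length one are called \emph{completely unclustered}. Over two letters, one of length $n\ge2$ exists exactly when $n+1$ is a prime with primitive root $2$, so the existence of infinitely many is a case of Artin's conjecture. Over three or more letters, Fici, Gabory, Romana and Sciortino~\cite{FGRS} proved that they exist in every length and gave a lower bound on their number. Kumallagov~\cite{Kum} studied those whose input has as few runs as possible, and asked whether the single-cycle condition costs only a polynomial factor in that family. To our knowledge, the order of magnitude of the number of all completely unclustered transforms has been unknown for every $k\ge3$.

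In this paper we determine that number asymptotically, together with the number of transforms having any other positive density of runs. The only density excluded is the one in Artin's problem. We do not treat $r=o(n)$, or Kumallagov's restricted family.

Section~\ref{sec:not} fixes notation. In Section~\ref{sec:main} we state the main theorem and reduce it to two propositions, and in Section~\ref{sec:cons} we give its consequences. Section~\ref{sec:short} proves the first proposition, which concerns short cycles. For words with independent letters, these are described by Diaconis, McGrath and Pitman~\cite{DMP} and by Guerder~\cite{Gue}; conditioning on the runs requires a different argument. Section~\ref{sec:long} proves the second proposition, which passes from short cycles to the event of being one cycle. It rests on a determinant identity, a form of the BEST theorem~\cite{AB}, and on an isoperimetric estimate.

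\section{Notation and definitions}\label{sec:not}

Fix $k\ge2$ and the alphabet $\{0,\dots,k-1\}$, and write $[n]=\{1,\dots,n\}$. A \emph{run} is a maximal factor of equal letters. Let $\W_{n,r}$ be the set of words of length $n$ with $r$ runs, so that
\[|\W_{n,r}|=k(k-1)^{r-1}\binom{n-1}{r-1}.\]
A \emph{necklace} is a word up to rotation, and it is \emph{primitive} if it is not a proper power. We represent a primitive necklace by its least rotation, a \emph{Lyndon word}. There are $\frac1j\sum_{d\mid j}\mu(d)k^{j/d}$ Lyndon words of length $j$; equivalently,
\begin{equation}\label{eq:cyc}
\prod_{u\text{ Lyndon}}(1-y^{|u|})=1-ky\qquad(|y|<1/k).
\end{equation}
Let $\Ly$ be the set of Lyndon words other than the two letters $0$ and $k-1$.

\begin{defn}
For a word $w=w_1\cdots w_n$, a letter $a$ and $0\le x\le n$, let
\[N_a(x)=\#\{i:w_i<a\}+\#\{i\le x:w_i=a\}.\]
The \emph{standard permutation} $\pi=\pi_w$ of $[n]$ is given by $\pi x=N_{w_x}(x)$. The \emph{itinerary} of $x$ is the infinite word $w_xw_{\pi x}w_{\pi^2x}\cdots$.
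\end{defn}

\begin{lem}\label{lem:prim}
If $x$ has itinerary $\alpha^\infty$, then $\pi^{|\alpha|}x=x$.
\end{lem}
\begin{proof}
Since $\pi$ is increasing on the occurrences of each letter, $\pi^{|\alpha|}$ is an increasing map from the finite set of points with this itinerary to itself.
\end{proof}

The letters around a cycle of $\pi$ therefore form a primitive necklace, which we call its \emph{type}.

\begin{thm}[\cite{GR,CDP}]\label{thm:GR}
The Burrows--Wheeler transform is a bijection from primitive necklaces of length $n$ to words $w$ for which $\pi_w$ is an $n$-cycle. The transform of $v^d$ is obtained from that of $v$ by repeating each letter $d$ times.
\end{thm}

If $w_1=0$ or $w_n=k-1$, then $\pi$ has a fixed point. So for $k=2$, the transform of a primitive necklace of length at least two has an even number of runs. Throughout the paper, $n\to\infty$ and $r=r(n)$ satisfies
\begin{equation}\label{eq:hyp}
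r/n\to1-\theta,\qquad 0\le\theta<1,\qquad\text{with $\theta>0$ and $r$ even if $k=2$.}
\end{equation}
Unless otherwise stated, $w$ is uniformly random in $\W_{n,r}$. We use the parameters
\[b=\lceil\log^3n\rceil,\quad J=b^{15},\quad R=J^5,\quad M=R^4,\quad z=1-R^{-3},\quad m=\lceil n^{1/100}\rceil,\quad B=m^2.\]
Implied constants may depend on $k$ and $\theta$, as may the positive constant $\delta$, whose value changes from line to line. A quantity is \emph{negligible} if it is $O(n^{-\delta})$. An event has \emph{overwhelming} probability if it fails with probability $n^{-\omega(1)}$.

Put $\theta_n=(n-r)/(n-1)$. Consider the stationary Markov chain that repeats its letter with probability $\theta_n$, and otherwise moves to a uniformly chosen different letter. Let $f(v)$ be the probability that it begins with the word $v$.

\begin{defn}
The word $w$ is \emph{typical} if the following holds whenever $|v|\le3$ and $I$ is an interval of $[n]$, or the set of odd elements of one: the number of occurrences of $v$ starting in $I$ differs from $f(v)|I|$ by at most $\sqrt{|I|}\log n$.
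\end{defn}

\begin{lem}
With overwhelming probability, $w$ is typical.
\end{lem}
\begin{proof}
The nontrivial eigenvalue of the chain is $(k\theta_n-1)/(k-1)$, whose modulus stays away from $1$ by~\eqref{eq:hyp}. Revealing the letters along $I$ therefore gives a martingale with bounded differences for each count. By Azuma's inequality, the chain produces an atypical word with probability at most $e^{-\delta\log^2n}$. Its number of letter changes is binomial with mean $r-1$, so it has exactly $r$ runs with probability at least $1/n$. Conditioned on this event, it is uniform on $\W_{n,r}$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $T_k(n,r)$ be the number of necklaces of length $n$ whose transform has exactly $r$ runs. Put $\epsilon_2=2$, put $\epsilon_k=1$ for $k\ge3$, and define
\[C_k(\theta)=\epsilon_k\prod_{u\in\Ly}\left(1+\frac{(k\theta)^{|u|}-1}{(k^{|u|}-1)^2}\right).\]
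For $0\le\theta<1$, the product converges absolutely to a positive number.

\begin{thm}\label{thm:main}
Under~\eqref{eq:hyp},
\[T_k(n,r)\sim\frac{C_k(\theta)}{n}\;k(k-1)^{r-1}\binom{n-1}{r-1}.\]
\end{thm}

The proof goes through the random variable
\[Z=\prod_{\gamma\text{ a cycle of }\pi}(1-z^{|\gamma|}).\]
It lies in $[0,1]$, and cycles longer than $M$ change it by at most $ne^{-R}$.

\begin{prop}\label{prop:short}
We have $\E Z/(1-z)\to C_k(\theta)$.
\end{prop}

\begin{prop}\label{prop:long}
We have $n\Pr(\pi\text{ is an $n$-cycle})=\E Z/(1-z)+o(1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:GR} and the two propositions, primitive necklaces contribute $(C_k(\theta)+o(1))|\W_{n,r}|/n$. The others contribute at most $\sum_{d\mid n,\,d>1}|\W_{n/d,r}|\le n2^{1-r}|\W_{n,r}|$.
\end{proof}

\section{Consequences of the main theorem}\label{sec:cons}

Taking $r=n$ gives the following.

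\begin{cor}
For $k\ge3$, the number of completely unclustered transforms of length $n$ is asymptotic to
\[\frac{k(k-1)^{n-1}}{n}\prod_{u\in\Ly}\left(1-\frac1{(k^{|u|}-1)^2}\right).\]
\end{cor}

The product has the form of the twin prime constant, with Lyndon words in place of primes. For $k=3$ it is approximately $0.704$.

\begin{cor}
Under~\eqref{eq:hyp}, the transform of a word chosen uniformly from all $k^n$ words has exactly $r$ runs with probability asymptotic to
\[C_k(\theta)\binom{n-1}{r-1}\Big(1-\frac1k\Big)^{r-1}\Big(\frac1k\Big)^{n-r}.\]
\end{cor}
\begin{proof}
A primitive necklace has $n$ rotations, and the other necklaces make up an exponentially small proportion of $T_k(n,r)$.
\end{proof}

Since $C_k(1/k)=\epsilon_k$, the number of runs satisfies a local central limit theorem, supported on even values when $k=2$. Moreover, $C_k$ is strictly increasing. So for $k\ge3$, the proportion of transforms in $\W_{n,r}$ is asymptotic to $1/n$, as it is among all words, only when $\theta=1/k$.

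\section{Short cycles}\label{sec:short}

\subsection{Resampling the word}

Choose a residue class modulo $B$ uniformly at random, independently of $w$. Its elements in $[n]$, together with $0$ and $n$, are the \emph{cut points}. They divide $[n]$ into \emph{blocks} of length at most $B$. In a block of length at least $3m$, the first $m$ and the last $m$ positions are its \emph{margins}, and the rest is its \emph{interior}.

For $k\ge3$, an even position $x<n$ is a \emph{switch} of kind $c$ if $w_{x-1}=w_{x+1}=c$ and $w_x\in\{c+1,c+2\}$ modulo $k$. For $k=2$ there is one kind, defined by $w_{x-1}=0$ and $w_{x+1}=1$. Either permitted letter can be written at a switch without changing the switches or the number of runs. Given everything else, the letters at the switches are thus independent fair choices.

In each block and for each kind, pair the $i$th switch of the left margin with the $i$th switch of the right margin, as long as both exist. A pair is \emph{active} if its letters differ. The \emph{class} of $w$ consists of the words obtained by exchanging the letters of some active pairs. Given the cut points and the class, these exchanges are independent and fair.

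Call the class \emph{good} if it contains a typical word and, in every block with margins, each letter belongs to at least $\delta m$ active pairs. This has overwhelming probability, by typicality and the Chernoff bound. All the counts below are at most $n^{O(1)}$, so other classes may be ignored when taking expectations.

Condition on a good class, and let $\bar N_a(x)$ be the integer part of the conditional mean of $N_a(x)$. The letters in the interiors are now fixed, as are $w_1$ and $w_n$. For $x$ in the interior of a block,
\begin{equation}\label{eq:bin}
N_a(x)-\bar N_a(x)\ \text{ has the law of }\ \mathrm{Bin}(\nu,\tfrac12)-\lfloor\nu/2\rfloor,\qquad \delta m\le\nu\le m.
\end{equation}
This variable depends only on $a$ and the block, and different blocks are independent. For all $x,y$, typicality gives
\begin{equation}\label{eq:contr}
\begin{gathered}
|N_a(x)-\bar N_a(x)|\le m,\qquad|\bar N_a(x)-\bar N_a(y)|\le\tfrac34|x-y|+3m,\\
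\bar N_a(x)=(an+x)/k+O(\sqrt n\log n).
\end{gathered}
\end{equation}

For a word $\alpha=a_1\cdots a_\ell$, choose \emph{anchors} $X_t$ and numbers $\xi_t\in[0,1]$, indexed modulo $\ell$, such that
\[X_{t+1}=\bar N_{a_t}(X_t),\qquad \xi_{t+1}=(a_t+\xi_t)/k.\]
Anchors exist because a nondecreasing map from $\{0,\dots,n\}$ to itself has a fixed point. By~\eqref{eq:contr}, $X_t=n\xi_t+O(\sqrt n\log n)$. Also, for any cyclic sequence $(x_t)$,
\begin{equation}\label{eq:anchor}
\max_t|x_{t+1}-N_{a_t}(x_t)|\le D\quad\Longrightarrow\quad\max_t|x_t-X_t|\le4D+16m.
\end{equation}

A point is \emph{clear} if it is at least $20m$ from every cut point. A sequence is \emph{spread} if its terms are pairwise more than $2B$ apart. If $w$ is typical and $y$ is within $40m$ of $0$ or $n$, then $\pi^{-1}y$ is within $O(m)$ of the same end. Hence each term of a spread orbit segment, except perhaps the first, is at least $40m$ from both ends. Given $w$, such a point is at least $40m$ from all cut points with probability $1-O(1/m)$. Consequently, when counting configurations of $O(M)$ such points in expectation, we may require the points to be clear at the cost of a factor $2$.

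\begin{lem}\label{lem:path}
Condition on a good class. Fix $x_1$, let $x_t=\pi^{t-1}x_1$, and let each $V_t$ be a set of words of length at most two. The probability that $x_1,\dots,x_\ell$ are clear and lie in distinct blocks, and that a word of $V_t$ starts at $x_t$ for every $t$, is at most
\[\prod_{t=2}^{\ell}\Big(\sum_{v\in V_t}f(v)+n^{-\delta}\Big).\]
For two starting points, with all the blocks required to be distinct, the bounds multiply.
\end{lem}
\begin{proof}
Reveal the blocks in order. By~\eqref{eq:bin}, the conditional law $q$ of $x_{t+1}$ is a translated binomial law. If its support contains a clear point, then the support lies in an interior. The level sets $I_y=\{q>y\}$ are intervals, and $\int|I_y|\,dy=1$. By typicality and Cauchy--Schwarz, the probability that $v$ starts at $x_{t+1}$ differs from $f(v)$ by at most
\[\log n\int\sqrt{|I_y|}\,dy\le\log n\,\sqrt{\max q}=O(m^{-1/4}\log n).\qedhere\]
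\end{proof}

\subsection{Orbits that come close to each other}

Let $\varepsilon=n^{-2/5}$, and write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lem}\label{lem:arith}
Let $\alpha=a_1\cdots a_\ell$ and $\alpha'=a'_1\cdots a'_{\ell'}$ be independent uniformly random words, with associated numbers $\xi_t$ and $\xi'_t$.
\begin{itemize}
\item[(a)] If $\zeta$ is a fixed integer combination of these numbers, then $\Pr(0<\|\zeta\|\le\rho)\le8\rho$.
\item[(b)] Allow $\ell'=0$. Fix $i$ and $d\not\equiv0$, and let $a$ be the letter congruent to $a_i+d$ modulo $k$. Define $\eta_1=(a+\xi_i)/k$ and $\eta_{t+1}=(a'_t+\eta_t)/k$. For each fixed choice of $\tau$ among $\xi_1,\dots,\xi_\ell,\eta_1,\dots,\eta_{\ell'}$, we have $\Pr(|\eta_{\ell'+1}-\tau|\le\varepsilon)=O(n^{-1/10})$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $\xi_1=\sum_ta_tk^{t-1}/(k^\ell-1)$. Modulo $1$, its law is at most twice the uniform law on a finite subgroup of $\mathbb R/\mathbb Z$, and every $\xi_t$ is a fixed multiple of it. So the law of $\zeta$ is at most four times the uniform law on a finite subgroup. At most a proportion $2\rho$ of such a subgroup satisfies $0<\|\zeta\|\le\rho$.

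(b) Each $\xi_t$ has denominator prime to $k$, and $\eta_1=\xi_{i+1}+(a-a_i)/k$. By induction, the least $s\ge0$ for which $k^s\eta_t$ has denominator prime to $k$ is $s=t$. In particular, $\eta_{\ell'+1}\ne\tau$.

Let $h=\lfloor\frac1{10}\log_kn\rfloor$. Suppose first that $\ell'<2h$. The nonzero number $k^{\ell'+1}(\eta_{\ell'+1}-\tau)$ is congruent modulo $1$ to a fixed integer combination of the $\xi_t$. Part (a) applies with $\rho=k^{2h}\varepsilon\le n^{-1/5}$.

Now suppose that $\ell'\ge2h$. If $\tau$ does not depend on the last $h$ letters of $\alpha'$, condition on all other letters. Otherwise $\tau=\eta_t$ with $t>h$, and we condition on all letters except $a'_{t-h},\dots,a'_{t-1}$. In both cases $\eta_{\ell'+1}-\tau$ is uniform on an arithmetic progression with $k^h$ terms and difference at least $k^{-h}/2$. The probability is therefore $O(\varepsilon+k^{-h})$.
\end{proof}

A cycle is \emph{short} if its length is at most $M$. A short cycle is \emph{crowded} if one of its points is within $2B$ of another point that lies on the same cycle, or on a short cycle of a different type. A point $x$ is \emph{regular} if $(\pi^tx)_{|t|\le J}$ is spread and $w_y\ne w_{y+1}$ for some $y=\pi^tx$ with $0\le t<b$.

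\begin{lem}\label{lem:loops}
\begin{itemize}
\item[(a)] The expected number of crowded cycles is negligible.
\item[(b)] With probability $1-o(1/n)$, all but at most $n^{9/10}$ points are regular.
\end{itemize}
\end{lem}
\begin{proof}
A \emph{loop} is a spread orbit segment $x_1,\dots,x_\ell$ with $\ell\le M$ and $|\pi x_\ell-x_1|\le2B$. Given the class and the word $\alpha$ read along the loop, \eqref{eq:anchor} leaves $O(B)$ possibilities for $\pi x_1$. For each of them, Lemma~\ref{lem:path} bounds by $O(k^{-\ell})$ the probability of such a loop with $x_2,\dots,x_\ell$ clear.

(a) We find a loop on each crowded cycle $\gamma$, together with a point $y$ on a short cycle such that $|y-x_1|\le2B$ and the itinerary of $y$ is not $\alpha^\infty$. If $\gamma$ is not spread, take a shortest segment $x_1,\dots,x_{\ell+1}$ of $\gamma$ with $|x_{\ell+1}-x_1|\le2B$, and put $y=x_{\ell+1}$. Then $\ell<|\gamma|$, and Lemma~\ref{lem:prim} applies. If $\gamma$ is spread, take the loop to be $\gamma$, and take $y$ on the nearby cycle of a different type.

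Follow $y$ until its itinerary first departs from $\alpha^\infty$, say by reading $a$ instead of $a_i$. By~\eqref{eq:contr}, this happens within $O(B)$ of $X_i$. Let $y_1,y_2,\dots$ be the subsequent points. Let $\ell'\ge0$ be least such that $y_{\ell'+1}$ is within $2B$ of some $x_t$ or of an earlier $y_t$. Since the orbit returns to $y$, we have $\ell'\le M$. Let $\alpha'$ be the word read at $y_1,\dots,y_{\ell'}$.

By~\eqref{eq:contr}, $y_t=n\eta_t+O(\sqrt n\log n)$, so $(\alpha,\alpha')$ lies in one of the events of Lemma~\ref{lem:arith}(b). There are $O(M^4)$ choices for $\ell,\ell',i,d$ and $\tau$. Given these and the two words, there are $O(B^2)$ choices for $\pi x_1$ and, when $\ell'\ge2$, for $y_2$. We may require $x_2,\dots,x_\ell,y_2,\dots,y_{\ell'}$ to be clear, and then each choice occurs with probability $O(k^{-\ell-\ell'})$. The expected number of crowded cycles is therefore $O(M^4B^2n^{-1/10})$, which is negligible.

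(b) Let $\Lambda$ be the number of loops. The first paragraph gives $\E\Lambda=O(MB)$. In the same way, the expected number of pairs of loops more than $2B$ apart is $O(M^2B^2)$. Any given loop is within $2B$ of only $O(M^3B)$ loops. Thus $\E\Lambda^2=O(M^4B^2)$, and $\Lambda\le n^{4/5}$ with probability $1-o(1/n)$.

If $(\pi^tx)_{|t|\le J}$ is not spread, it contains a loop. This happens for at most $(2J+1)\Lambda$ points $x$. Apply Lemma~\ref{lem:path} with each $V_t$ the set of words $aa$. The expected number of the remaining irregular points is at most $2n(\theta+o(1))^{b-1}+n^{-\omega(1)}=n^{-\omega(1)}$.
\end{proof}

\subsection{Cycles of a given type}

Let $n_u$ be the number of cycles of type $u$. Call $u\in\Ly$ \emph{clean} if $|u|\le M$ and its anchors are clear and lie in distinct blocks. By~\eqref{eq:anchor}, $n_u$ then depends only on the exchanges made in those blocks.

\begin{lem}\label{lem:type}
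Condition on a good class, and let $u$ be clean of length $j$. Then
\[\E n_u=\frac{1+O(n^{-\delta})}{k^j-1},\qquad\E\max(n_u-1,0)=\frac{\theta_n^j+O(n^{-\delta})}{k^j-1}.\]
\end{lem}
\begin{proof}
Write $u=a_1\cdots a_j$. Cycles of type $u$ correspond to cyclic tuples $(x_t)$ with $w_{x_t}=a_t$ and $N_{a_t}(x_t)=x_{t+1}$. Take two solutions with $x_1<x'_1$. Then $x'_{t+1}-x_{t+1}$ is the number of letters $a_t$ in $(x_t,x'_t]$, so it is at most $x'_t-x_t$. Going around the cycle forces equality everywhere. Hence the solutions are consecutive translates of one another, and $(x_t+1)$ is again a solution exactly when $w_{x_t+1}=a_t$ for all $t$.

The two quantities in the lemma thus count solutions for which a word $v_t$ starts at each $x_t$, with $v_t=a_t$ in the first case and $v_t=a_ta_t$ in the second. All solutions lie within $16m$ of the anchors, where the letters are fixed and typical.

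Put $s_t=x_t-X_t$, $\sigma=\sqrt m$ and $V=\sigma^{1.1}$. The equation $N_{a_t}(x_t)=x_{t+1}$ asks the variable~\eqref{eq:bin} of the $t$th block to take the value
\[x_{t+1}-\bar N_{a_t}(x_t)=s_{t+1}-s_t/k+O(\sqrt{|s_t|}\log n).\]
Except with probability $e^{-n^\delta}$, all these variables have modulus at most $V$, and then every solution has $\max|s_t|\le3V$. This error is much smaller than $k^{-M}/n$, so we may restrict to $\max|s_t|\le4V$.

Let $g_t$ be the centered normal density with the variance of the $t$th variable. In this range the de Moivre--Laplace theorem replaces each binomial probability by $g_t$, with negligible relative error. Moving the argument of $g_t$ by $O(\sigma^{0.6})$ changes its value by a factor $1+O(\sigma^{-0.3})$. Divide the range of each $s_t$ into intervals of length about $\sigma^{0.6}$. In each interval, $v_t$ has frequency $f(v_t)+O(n^{-\delta})$. Since $j\le M$, the expected count is
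\[(1+O(n^{-\delta}))\prod_t\big(f(v_t)+O(n^{-\delta})\big)\int_{\mathbb R^j}\prod_tg_t(s_{t+1}-s_t/k)\,ds+O(e^{-n^\delta}).\]
The substitution $(s_t)\mapsto(s_{t+1}-s_t/k)$ has Jacobian $1-k^{-j}$ in absolute value, so the integral is $(1-k^{-j})^{-1}$. Finally, $f(a_t)=1/k$ and $f(a_ta_t)=\theta_n/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We first show that unclean types do not matter.

An uncrowded short cycle with type in $\Ly$ stays at least $40m$ from both ends: either each point is far from its predecessor, or the cycle is a fixed point near $na/(k-1)$ with $0<a<k-1$. Given $w$, its type is therefore clean with probability $1-O(M/m)$. By Lemma~\ref{lem:type}, the expected number of such cycles is $O(M)$, so the expected number with an unclean type is $O(M^2/m)$. Together with Lemma~\ref{lem:loops}(a), this shows that a short cycle of unclean type in $\Ly$ occurs with negligible probability.

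The sum of $k^{-|u|}$ over unclean $u\in\Ly$ with $|u|\le M$ also has negligible expectation. Indeed, for $u\in\Ly$ the numbers $\xi_t$ are distinct and lie in $(0,1)$. By Lemma~\ref{lem:arith}(a), we may discard those $u$ for which two of them are within $\varepsilon$ of each other, or one is within $\varepsilon$ of $0$ or $1$. For the other $u$, the anchors lie in distinct blocks. By~\eqref{eq:anchor}, they are within $16m$ of a solution of $x_{t+1}=N_{a_t}(x_t)$, which can be chosen using $w$ alone. So they are clear with probability $1-O(M/m)$.

For clean $u$, put $Y_u=1-(1-z^{|u|})^{n_u}$, and write $u\sim v$ if $u\ne v$ and their anchors share a block. Conditionally on the class, we have the following inequality of Chen--Stein type (compare~\cite{AGG}):
\[\Big|\E\prod_u(1-Y_u)-\prod_u(1-\E Y_u)\Big|\le\sum_u\Pr(n_u>0\text{ and }n_v>0\text{ for some }v\sim u)+\sum_{u\sim v}\E Y_u\,\E Y_v.\]
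To prove it, add the factors one at a time. When adding $u$, delete the earlier factors with $v\sim u$, use independence, and restore them. The two sums, the second over ordered pairs, bound the costs of deletion and restoration.

The first sum is at most the conditional expected number of crowded cycles, so its mean is negligible. In the second, $\E Y_u=O(k^{-|u|})$, and $u\sim v$ forces $0<\|\xi_s-\xi'_t\|\le\varepsilon$ for some $s,t$. This sum is negligible by Lemma~\ref{lem:arith}(a).

For $j=|u|$, set $p_u=z^j(1-\theta_n^j)/(k^j-1)$, which is at most $1/2$ on $\Ly$. Lemma~\ref{lem:type} gives
\[\E Y_u=p_u+O\big(k^{-j}(n^{-\delta}+(1-z^j)\theta_n^j)\big),\]
and these errors sum to $o(1)$. Outside a set of classes of negligible probability, it follows that
\[\prod_{u\text{ clean}}(1-\E Y_u)=(1+o(1))\prod_{u\in\Ly}(1-p_u).\]
By~\eqref{eq:cyc} with $y=z/k$,
\[\frac1{1-z}\prod_{u\in\Ly}(1-p_u)=\Big(1-\frac zk\Big)^{-2}\prod_{u\in\Ly}\frac{1-p_u}{1-(z/k)^{|u|}}\longrightarrow\Big(1-\frac1k\Big)^{-2}\frac{C_k(\theta)}{\epsilon_k}.\]
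The convergence is dominated, because each factor is $1+O(\theta_n^jk^{-j}+k^{-2j})$.

It remains to include the types $0$ and $k-1$. They occur exactly when $w_1=0$ and $w_n=k-1$, respectively. Their contribution to $Z$ is thus the indicator of $\{w_1\ne0,\ w_n\ne k-1\}$, up to $O(1-z)$. This indicator is constant on each class. The letters of the successive runs form a simple random walk on the complete graph, so its mean tends to $(1-1/k)^2$ for $k\ge3$. For $k=2$ and even $r$, the mean is $1/2$. In both cases the limit is $\epsilon_k(1-1/k)^2$. Since every negligible error is $o(1-z)$, the proposition follows.
\end{proof}

\section{Long cycles}\label{sec:long}

\subsection{Almost invariant sets}

For $S\subseteq[n]$, let $e(S)$ count the $x$ for which exactly one of $x,\pi x$ lies in $S$. Let $\partial(S)$ count the $x<n$ for which exactly one of $x,x+1$ lies in $S$. Divide $S$ into \emph{clusters} by breaking it wherever consecutive elements differ by more than $b$, and let $c(S)$ be the number of clusters.

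\begin{lem}\label{lem:iso}
Let $w$ be typical and $n$ large.
\begin{itemize}
\item[(a)] If $|S|\le n/2$, then $|S|\le b^3(\partial(S)+e(S)+1)$.
\item[(b)] If $|S|\le n/(2b)$, then $|S|\le b^5(c(S)+e(S))$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Define intervals by $I_\varnothing=[n]$ and $I_{va}=\pi(\{x\in I_v:w_x=a\})$. The intervals indexed by words of one length partition $[n]$. Let $H$ be largest with $n/k^H\ge b^2$. By typicality, $|I_v|=(1+o(1))n/k^{|v|}$ uniformly for $|v|\le H$, since the relative errors of the successive steps sum to $O(\log n/b)$.

At each of these levels, the sets $S\cap I_v$ consist of at most $p=2\partial(S)+2+2|S|/b^2$ intervals in total. Put
\[D_t=\sum_{|v|=t}\big||S\cap I_v|-|S|/k^t\big|.\]
Then $D_0=0$. Applying typicality to those intervals, and then Cauchy--Schwarz, gives
\[D_{t+1}\le D_t+e(S)+k\log n\,\sqrt{p|S|}.\]
If (a) fails, this implies $D_H=o(|S|)$. At level $H$, an interval $I_v\subseteq S$ contributes at least $|I_v|/3$ to $D_H$, and at most $\partial(S)$ intervals meet both $S$ and its complement. Hence $|S|\le3D_H+2kb^2\partial(S)=o(|S|)$, a contradiction.

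(b) Assume $S$ is nonempty, and let $U$ be the union of the intervals spanned by its clusters. Then $|U|\le n/2$ and $\partial(U)\le2c(S)$. Take consecutive elements $y<y'$ of one cluster. The points between them have preimages in $U$ unless one of the following holds:
\begin{itemize}
\item $\pi^{-1}y$ and $\pi^{-1}y'$ carry different letters, which happens for fewer than $k$ pairs;
\item one of these preimages is outside $S$, which happens for at most $2e(S)$ pairs;
\item they carry the same letter and lie in different clusters, which happens for at most $c(S)$ pairs per letter.
\end{itemize}
Thus $e(U)=2|U\setminus\pi U|=O(b(c(S)+e(S)))$, and (a) applied to $U$ gives the result.
\end{proof}

\subsection{Adjacent transpositions}

A position $2\le x\le n-2$ is a \emph{site} if $w_x\ne w_{x+1}$ and $w_{x-1}=w_{x+2}$. Swapping $w_x$ and $w_{x+1}$ then preserves the number of runs, and replaces $\pi$ by $\pi\circ(x\ \ x+1)$. A set \emph{splits} the site if it contains exactly one of $x,x+1$. We show that an almost invariant set splits many sites.

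A \emph{probe} of size $s$ is a list of $s$ starting points, each with a length at most $n$ and one of two colors. For a given $w$, it describes $s$ colored orbit segments. Suppose that they are disjoint, and let $A$ be their union. We consider two kinds of \emph{tests}:
\begin{enumerate}
\item a point $x\in A$ with $2\le x\le n-b$ and $A\cap(x,x+b]=\varnothing$;
\item a point $2b<x<n-2b$ with $A\cap[x-2b,x+2b]=\{x,x+1\}$, such that $x$ and $x+1$ have different colors and different letters.
\end{enumerate}

\begin{lem}\label{lem:tests}
With overwhelming probability, the following holds for every $s\ge1$ and every probe of size $s$. If there are $K\ge b^6s$ tests of one kind, then at least $K/(2b^5)$ of them are sites.
\end{lem}
\begin{proof}
We first describe a local change to a typical word. Suppose that $w_x=a$ and $x\le n-b$. Let $av$ be a word of length at most three, with $f(av)$ bounded away from zero. There is an occurrence of $av$ at some $y\in(x,x+b/2)$, and an occurrence of $a$ at some $y'\in(x+b/2+2,x+b)$. Exchange the factors $w_x\cdots w_{y-1}$ and $w_y\cdots w_{y'-1}$. Both begin with $a$ and are followed by $a$, so the number of runs is preserved. The word $av$ now starts at $x$, and $\pi$ is unchanged outside $(x,y')$. There are at most $b^2$ possibilities for undoing the change. It also has a mirror image, acting to the left of $x$.

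At a test of the first kind, use this change to obtain $w_{x+1}\ne w_x$ and $w_{x+2}=w_{x-1}$. At a test of the second kind, use it once on each side to make $w_{x-1}$ and $w_{x+2}$ equal. For $k\ge3$, the required factors can be chosen with no equal adjacent letters. For $k=2$, all factors of length at most three have frequency bounded away from zero. So every test can be made a site. Changes at different tests of one kind do not interfere, and they leave $A$, its colors and the tests unchanged.

Fix a probe, a kind and $K$, and put $t=\lfloor K/b^5\rfloor\ge bs$. Take a typical word with exactly $K$ tests, at most $t$ of them sites. We can turn $t$ further tests into sites in at least $\binom{K-t}{t}\ge(b^5/2)^t$ ways. Each resulting word has at most $2t$ sites among its tests, so it arises in at most $\binom{2t}{t}b^{4t}$ ways. The words we started from therefore have total probability at most $(8/b)^t\le e^{-bs}$. There are at most $(2n^2)^s$ probes of size $s$, and a union bound completes the proof.
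\end{proof}

Now mark each position with probability $1/2$, independently of the other positions and of $w$. A site is \emph{selected} if it is marked and no other position within distance two is marked. Let $\mathrm{sp}(S)$ be the number of selected sites split by $S$.

\begin{lem}\label{lem:cuts}
With probability $1-o(1/n)$, either $\pi$ has more than $b$ cycles of length at most $J$, or
\[e(S)+\mathrm{sp}(S)\ge|S|/J\qquad\text{whenever }J^2\le|S|\le n/2.\]
\end{lem}
\begin{proof}
Assume that $w$ is typical, satisfies the conclusions of Lemmas~\ref{lem:loops}(b) and~\ref{lem:tests}, and has at most $b$ cycles of length at most $J$. Let $S$ be in the stated range, with $e(S)\le|S|/J$. Counting whole cycles as segments, $S$ is a disjoint union of at most $e(S)+b+|S|/J\le3|S|/J$ orbit segments. We claim that $S$ splits at least $|S|/b^{13}$ sites.

\emph{Case $|S|\le n/(2b)$.} Use these segments as the probe. By Lemma~\ref{lem:iso}(b), $c(S)\ge|S|/(2b^5)$. With at most two exceptions, the last point of each cluster is a test of the first kind. By Lemma~\ref{lem:tests}, at least $|S|/(6b^{10})$ of these points are sites, and $S$ splits all of them.

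\emph{Case $|S|>n/(2b)$.} By Lemma~\ref{lem:iso}(a), at least $n/(3b^4)$ pairs $x,x+1$ are separated by $S$. As long as the two points of a pair carry equal letters, their images are adjacent. If $x$ is regular, the letters differ after fewer than $b$ steps. At that time the pair is still separated by $S$, with at most $2b\,e(S)$ exceptions. Each final pair arises at most $b$ times. After discarding irregular points, we obtain at least $n/(5b^5)$ separated pairs $x,x+1$ with different letters and with both points regular.

Partition $[n]$ into at most $3n/J$ orbit segments of length at most $J$, each lying in $S$ or in its complement, and color them accordingly. Keep each segment independently with probability $1/(8b)$. For one of our pairs, regularity shows that the other points of $[x-2b,x+2b]$ lie in neither the segment of $x$ nor that of $x+1$. The pair therefore becomes a test of the second kind with probability at least $1/(128b^2)$. Some choice of segments gives at least $n/b^8$ tests. By Lemma~\ref{lem:tests}, at least $n/(2b^{13})$ of them are sites, and $S$ splits these. This proves the claim.

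Finally, fix $w$ and choose the marks. At least a fifth of the split sites can be taken at mutual distance at least five. These are selected independently, each with probability at least $1/32$. Hence $\mathrm{sp}(S)<|S|/J$ has probability at most $\exp(-\delta b^2|S|/J)$. There are at most $n^{1+6|S|/J}$ sets of this size to consider, so a union bound applies.
\end{proof}

\subsection{A determinant}

Condition on the marks, and on $w$ up to swaps at selected sites. Selected sites are at distance at least three, so all of these words have the same selected sites, and the swaps are independent and fair. Let $P_\pi$ be the permutation matrix of $\pi$, with entries $1$ at $(x,\pi x)$, and let $P$ be its conditional mean. The matrix $P$ is doubly stochastic, and its nonzero entries are at least $1/2$.

Each swap changes $P_\pi$ by a matrix of rank one, and different swaps affect different rows. Thus $\det(I-yP_\pi)$ is affine in the indicator of each swap. Taking conditional expectations gives
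\begin{equation}\label{eq:det}
g(y):=\frac{\det(I-yP)}{1-y}=\E\left[\frac1{1-y}\prod_{\gamma}(1-y^{|\gamma|})\right].
\end{equation}
In particular, $g(z)$ is the conditional mean of $Z/(1-z)$, and $g(1)$ is $n$ times the conditional probability that $\pi$ is an $n$-cycle.

Put $Q(S)=\sum_{x\in S,\,x'\notin S}P(x,x')$. Call $P$ \emph{expanding} if $Q(S)\ge|S|/(6J)$ whenever $J^2\le|S|\le n/2$.

\begin{lem}\label{lem:det}
If $P$ is expanding, then $g(1)-g(z)=O(1/R)$.
\end{lem}
\begin{proof}
Since $P$ is doubly stochastic, $[n]$ decomposes into irreducible components, and $Q$ vanishes on unions of components. Expansion implies that one component $G$ has more than $n/2$ points, and that the others contain fewer than $J^2$ points in total. Within $G$, every $S$ with $|S|\le|G|/2$ satisfies $Q(S)\ge\Phi|S|$, where $\Phi=1/(2J^2)$. For small nonempty $S$, this follows from $Q(S)\ge1/2$.

The symmetric matrix $(P_G+P_G^{\mathsf T})/2$ has the same function $Q$. Cheeger's inequality~\cite{JS} states that its second largest eigenvalue is at most $1-\Phi^2/2$. Every eigenvalue $\lambda\ne1$ of $P_G$ therefore has $\operatorname{Re}\lambda\le1-\Phi^2/2$, and so
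\begin{equation}\label{eq:gap}
\Big|\frac{1+\lambda}2\Big|\le\Big(\frac{1+\operatorname{Re}\lambda}2\Big)^{1/2}\le e^{-1/(32J^4)}.
\end{equation}

Let $L=(I+P_G)/2$ and $s_t=\tr L^t-|G|2^{-t}$, and note that $s_t\ge0$. For $\zeta=2y/(1+y)$ we have $I-yP_G=(1+y)(I-\zeta L)$. Expanding the logarithm of the determinant gives
\[g_G(y):=\frac{\det(I-yP_G)}{1-y}=\frac1{1+y}\exp\Big(\sum_{t\ge1}\frac{(1-s_t)\zeta^t}{t}\Big).\]
By~\eqref{eq:gap}, the terms with $t>R$ sum to $O(1/n)$, uniformly for $0\le\zeta\le1$.

Let $F(\zeta)$ be the sum of the terms with $t\le R$, and put $\Sigma=\sum_{t\le R}s_t$. For $z\le y\le1$ we have $\zeta^R\ge1/2$, whence
\[F\le1+\log R-\Sigma/(2R),\qquad|F'|\le R+\Sigma.\]
Whatever the value of $\Sigma$, it follows that $e^F=O(R)$ and $(e^F)'=O(R^2)$. Since $1-z=R^{-3}$, we get $g_G(z)=O(R)$ and $g_G(1)-g_G(z)=O(1/R)$.

If $G=[n]$, we are done. Otherwise $g(1)=0$. The other components contribute to $g(z)$ the factor $\E\prod(1-z^{|\gamma|})$, taken over the cycles outside $G$. This is at most $J^2(1-z)$, so $g(z)=O(J^2/R^2)$.
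\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
We have
\[2Q(S)=\sum_{x,x'}P(x,x')\,|1_S(x)-1_S(x')|.\]
This is at least $e(S)/2$, because $P\ge P_\pi/2$ entrywise. It is also at least $\mathrm{sp}(S)$, because the two rows of a split selected site contribute $1$. Thus $Q(S)\ge(e(S)+\mathrm{sp}(S))/6$.

Let $\mathcal B$ be the event that $P$ is not expanding, and let $\mathcal F$ be the event that $\pi$ has at most $b$ cycles of length at most $J$. By Lemma~\ref{lem:cuts}, $\Pr(\mathcal B\cap\mathcal F)=o(1/n)$. An $n$-cycle satisfies $\mathcal F$, so~\eqref{eq:det} gives
\[\E[g(1)1_{\mathcal B}]=n\Pr(\mathcal B\text{ and $\pi$ is an $n$-cycle})=o(1).\]
Outside $\mathcal F$ we have $Z\le(J/R^3)^b$, so
\[\E[g(z)1_{\mathcal B}]\le R^3\big(\Pr(\mathcal B\cap\mathcal F)+(J/R^3)^b\big)=o(1).\]
Outside $\mathcal B$, Lemma~\ref{lem:det} applies. Hence $\E g(1)=\E g(z)+o(1)$, which is the statement of the proposition.
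\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951), 203--217.
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.
\bibitem{BW} M. Burrows and D. J. Wheeler, A block-sorting lossless data compression algorithm, Technical Report 124, Digital Systems Research Center, 1994.
\bibitem{CDP} M. Crochemore, J. D\'esarm\'enien and D. Perrin, A note on the Burrows--Wheeler transformation, \emph{Theoret. Comput. Sci.} 332 (2005), 567--572.
\bibitem{DMP} P. Diaconis, M. McGrath and J. Pitman, Riffle shuffles, cycles, and descents, \emph{Combinatorica} 15 (1995), 11--29.
\bibitem{FGRS} G. Fici, E. Gabory, G. Romana and M. Sciortino, Unclustered BWTs of any length over non-binary alphabets, preprint, 2025.
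\bibitem{GR} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993), 189--215.
\bibitem{Gue} A. Guerder, Cycle structure of random standardized permutations, arXiv:2603.24127.
\bibitem{JS} M. Jerrum and A. Sinclair, Approximating the permanent, \emph{SIAM J. Comput.} 18 (1989), 1149--1178.
\bibitem{Kum} D. Kumallagov, Totally unclustered Burrows--Wheeler transforms with the fewest input runs, arXiv:2606.01267.
\bibitem{MRRSV} S. Mantaci, A. Restivo, G. Rosone, M. Sciortino and L. Versari, Measuring the clustering effect of BWT via RLE, \emph{Theoret. Comput. Sci.} 698 (2017), 79--87.
\end{thebibliography}
\end{document}
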